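\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conv}{Conventions and notation}
\newtheorem*{org}{Organization}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
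\newcommand{\WW}{\mathcal{W}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\FFF}{\mathsf{F}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\coker}{\operatorname{Coker}\nolimits}
\newcommand{\lt}{\leq_{\mathrm{t}}}
\newcommand{\lf}{\leq_{\mathrm{f}}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\moduleCategory}{\mathsf{mod}} \renewcommand{\mod}{\moduleCategory}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\brick}{\mathsf{brick}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}

\numberwithin{equation}{section}

\begin{document}
\title[Monobricks and infinite antichains]{Monobricks and infinite antichains of torsion classes}
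\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Enomoto conjectured that a finite-dimensional algebra with infinitely many bricks has an infinite semibrick, that is, a monobrick of infinite width.
  We prove a weak form of this conjecture for all finite-dimensional algebras over all fields: such an algebra has an infinite monobrick none of whose members belongs to the torsion class generated by another.
  It follows that the lattice of torsion classes is finite as soon as it has no infinite antichain, which answers a question of Nasr-Isfahani, and that the same is true of the poset of bricks.
  We also show that the conjecture holds whenever the support $\tau$-tilting modules contain no infinite antichain. In general the conjecture remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $\Lambda$ be a finite-dimensional algebra over a field. By Demonet-Iyama-Jasso \cite{DIJ}, the lattice $\tors\Lambda$ of torsion classes is finite exactly when $\Lambda$ is \emph{brick-finite}, that is, has only finitely many bricks. Otherwise this lattice has infinite chains, so it is infinite in the vertical direction. It is much less clear whether it has to be infinite in the horizontal direction too.

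The strongest form of this question comes from Enomoto's theory of monobricks \cite{E}. A \emph{monobrick} is a set of bricks between which all non-zero maps are injective. It is a poset under the submodule order, and its antichains are the \emph{semibricks} contained in it. Enomoto proved that a brick-infinite algebra has an infinite monobrick \cite[Theorem 5.11]{E}, and predicted that it even has one of infinite width.
\begin{conjecture}[{\cite[Conjecture 5.12]{E}}]\label{conj}
  Every brick-infinite algebra has an infinite semibrick.
\end{conjecture}

We do not settle this conjecture. Our main result is the following weaker statement, which needs no assumption on the algebra or on the field.
\begin{theoremi}[= Theorem \ref{thm:main}]\label{thm:A}
  Let $\Lambda$ be a brick-infinite algebra. Then there are pairwise non-isomorphic bricks $S_1,S_2,S_3,\dots$ which satisfy the following conditions for all $i \neq j$.
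  \begin{itemize}[font=\upshape]
    \item[(MB)] Every non-zero map $S_i \to S_j$ is injective.
    \item[(Q)] $S_j$ has a non-zero quotient $Q$ such that $\Hom_\Lambda(S_i,Q) = 0$.
  \end{itemize}
\end{theoremi}
Condition (MB) on its own is Enomoto's theorem, and Conjecture \ref{conj} says that one can take $Q = S_j$. Condition (Q) means that $S_j$ lies outside $\TTT(S_i)$, the smallest torsion class containing $S_i$.

\begin{example}[= Example \ref{ex:kro}]
  Over the Kronecker algebra, the indecomposable preprojective modules form an infinite monobrick, but no three of them satisfy (Q). An infinite set satisfying (MB) and (Q) consists of simple regular modules, possibly together with the simple projective module. Thus (Q) forces us to find the one-parameter family.
\end{example}

Bricks carry two partial orders: we write $S \lt S'$ if $S \in \TTT(S')$, and $S \lf S'$ if $S$ belongs to the smallest torsion-free class $\FFF(S')$ containing $S'$. The restriction of $\lf$ to any monobrick is the submodule order. In \cite[Section 5.2]{E}, Conjecture \ref{conj} is paraphrased as the principle that finite width should imply finite height for monobricks. We obtain this principle for the poset of all bricks.
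\begin{corollaryi}[= Corollary \ref{cor:width}]\label{cor:B}
  The following are equivalent for a finite-dimensional algebra $\Lambda$.
  \begin{enumerate}
    \item $\Lambda$ is brick-finite.
    \item The lattice $\tors\Lambda$ has no infinite antichain.
    \item The poset $(\brick\Lambda,\lt)$ has no infinite antichain.
    \item The poset $(\brick\Lambda,\lf)$ has no infinite antichain.
  \end{enumerate}
\end{corollaryi}
Whether (2) implies (1) was left open by Nasr-Isfahani \cite[Introduction]{N}. The statement fails for hereditary artinian rings (Example \ref{ex:coz}), so it cannot be proved within the general theory of length categories.

Both results come from the following alternative.
\begin{theoremi}[= Theorem \ref{thm:alt}]\label{thm:C}
  Let $\Lambda$ be a brick-infinite algebra with no infinite semibrick. Then there are a monobrick $\{S_1,S_2,\dots\}$ and functorially finite torsion classes $\TT_1,\TT_2,\dots$ such that $S_j \in \TT_i$ if and only if $i = j$.
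\end{theoremi}
In particular, Conjecture \ref{conj} is true for every algebra whose poset of support $\tau$-tilting modules has no infinite antichain (Corollary \ref{cor:stau}).

The idea of the proof is as follows. We take a torsion class which is minimal among those that are not functorially finite. After a reduction, it is the semistable torsion class $\TT_\theta$ of an irrational weight $\theta$. In the absence of infinite semibricks, every segment with rational end points lies in the $g$-fan, and this produces weights $\eta$ arbitrarily close to $\theta$ with $\TT_\eta$ and $\TT_\theta$ incomparable. Each such $\TT_\eta$ contains a simple object of the torsion-free class $\FF_\theta$. The minimality of $\TT_\theta$ shows that the simple objects found later do not belong to the torsion classes found earlier.

\medskip
{\bf Comparison to earlier work.}
Known results on Conjecture \ref{conj} reach its full conclusion under an additional hypothesis; see \cite{MP1} for a survey.
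Demonet \cite[Question 3.49]{D} asked whether a brick-infinite algebra always has a lattice point outside its $g$-fan. Over an algebraically closed field, such a point yields an infinite semibrick by Asai \cite[Theorem 5.4]{As2}, and even infinitely many stable modules of one dimension by Mousavand-Paquette \cite[Theorem A]{MP3}. Schlegel \cite{Sc} proved that a brick-infinite algebra has infinitely many bricks of one dimension if its Krull-Gabriel dimension is defined.
The case left open by \cite{As2,MP3} is that of an algebra whose $g$-fan contains all lattice points, and this is the case which Theorem \ref{thm:C} addresses.
A different weakening of the conjecture, also valid for all algebras over an algebraically closed field, is proved in \cite{MP2}: infinitely many bricks fail to be $\tau$-rigid.

We use Asai's argument in Proposition \ref{prop:lattice}, where we only add the passage to an arbitrary field. The use of an extremal non functorially finite torsion class is due to Sentieri \cite{Se}.

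\begin{org}
  In Section \ref{sec:2}, we compare the two orders on bricks with the structure of monobricks.
  In Section \ref{sec:3}, we show that if there is no infinite semibrick, then the $g$-fan contains all lattice points and all segments between them.
  In Section \ref{sec:4}, we study minimal non functorially finite torsion classes and prove Theorem \ref{thm:C}.
  In Section \ref{sec:5}, we deduce Theorem \ref{thm:A} and Corollary \ref{cor:B}.
  Section \ref{sec:6} contains examples.
\end{org}

\begin{conv}
  We fix \emph{an arbitrary field $k$} and a finite-dimensional $k$-algebra $\Lambda$, and $D$ stands for $\Hom_k(-,k)$. Modules are finitely generated right modules, considered up to isomorphism. They form the category $\mod\Lambda$, and $\proj\Lambda$ is its subcategory of projective modules. A \emph{brick} is a module whose endomorphism ring is a division ring, and $\brick\Lambda$ is the set of bricks. A \emph{semibrick} is a set of bricks with no non-zero maps between distinct members. For a class $\CC$ of modules, $\CC^\perp$ and ${}^\perp\CC$ are the $\Hom$-orthogonal subcategories, and $\Filt\CC$ is the extension closure. For a module $M$, we write $\Fac M$ and $\Sub M$ for the classes of quotients and of submodules of finite direct sums of copies of $M$. Morphisms between complexes are taken in the derived category.
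\end{conv}

\section{Monobricks and two orders on bricks}\label{sec:2}
For a module $M$, the smallest torsion class and the smallest torsion-free class containing $M$ are
\[
  \TTT(M) = {}^\perp(M^\perp) \quad \text{and} \quad \FFF(M) = ({}^\perp M)^\perp.
\]
\begin{definition}
  For bricks $S$ and $S'$, we write $S \lt S'$ if $S \in \TTT(S')$, and $S \lf S'$ if $S \in \FFF(S')$.
\end{definition}
These are partial orders on $\brick\Lambda$, because a brick $S$ is determined by $\TTT(S)$, and dually by $\FFF(S)$ \cite[Theorem 3.3]{DIRRT}.
\begin{lemma}\label{lem:order}
  Let $S$ and $S'$ be bricks.
  \begin{enumerate}
    \item $S \not\lt S'$ holds if and only if $S$ has a non-zero quotient $Q$ with $\Hom_\Lambda(S',Q) = 0$. In particular, a semibrick is an antichain for $\lt$.
    \item If $S$ and $S'$ belong to a common monobrick, then $S \lf S'$ holds if and only if there is an injection $S \hookrightarrow S'$.
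  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Such a quotient exists exactly when the torsion-free part of $S$ for the torsion pair $(\TTT(S'),S'^\perp)$ is non-zero.

  (2) The ``if'' part is clear. If $S \in \FFF(S')$, then $S \notin {}^\perp S'$ since $S \neq 0$. So there is a non-zero map $S \to S'$, and it is injective.
\end{proof}

Let $\FF$ be a torsion-free class. A non-zero module $S \in \FF$ is \emph{simple in $\FF$} if no non-zero proper quotient of $S$ belongs to $\FF$, and $\simp\FF$ denotes the set of these modules. We need two facts from Enomoto's paper.
\begin{proposition}[{\cite[Proposition 2.8, Theorem 2.11, Proposition 4.1]{E}}]\label{prop:eno}
  \leavevmode
  \begin{enumerate}
    \item For a torsion-free class $\FF$, the set $\simp\FF$ is a monobrick and $\FF = \Filt(\simp\FF)$.
    \item The maximal elements of a monobrick form a semibrick.
  \end{enumerate}
\end{proposition}
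The bricks in Theorem \ref{thm:C} will be supplied by the next observation.
\begin{lemma}\label{lem:simple}
  Let $\TT$ be a torsion class and $\FF$ a torsion-free class. If $\TT \cap \FF \neq 0$, then $\TT$ contains an element of $\simp\FF$.
\end{lemma}
\begin{proof}
  Take a non-zero module $S \in \TT \cap \FF$ of minimal length. A non-zero proper quotient of $S$ belongs to $\TT$, so it does not belong to $\FF$.
\end{proof}

A torsion class $\TT$ is functorially finite if and only if $\TT = \Fac M$ for some $M$, if and only if $\TT^\perp = \Sub N$ for some $N$, if and only if $\TT^\perp$ is functorially finite \cite{Sm}. This has the following consequence.
\begin{lemma}\label{lem:chain}
  If the union or the intersection of a non-empty chain of torsion classes is functorially finite, then it is a member of the chain.
\end{lemma}
\begin{proof}
  Let $\{\TT_i\}$ be the chain. If $\bigcup_i \TT_i = \Fac M$, then some $\TT_i$ contains $M$ and is equal to the union.
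  Suppose that $\TT = \bigcap_i \TT_i$ is functorially finite, and write $\TT^\perp = \Sub N$. The union $\bigcup_i \TT_i^\perp$ is a torsion-free class whose left orthogonal is $\TT$, so it is equal to $\TT^\perp$. Hence $N \in \TT_i^\perp$ for some $i$, and then $\TT_i = \TT$.
\end{proof}
\begin{proposition}[{\cite[Theorems 3.1, 3.8, 4.2]{DIJ}}]\label{prop:dij}
  \leavevmode
  \begin{enumerate}
    \item $\Lambda$ is brick-finite if and only if $\tors\Lambda$ is finite, if and only if all torsion classes are functorially finite.
    \item Let $\UU \subsetneq \TT$ be torsion classes with $\UU$ functorially finite. Then there is a functorially finite torsion class $\UU'$ with $\UU \subsetneq \UU' \subset \TT$.
  \end{enumerate}
\end{proposition}

\section{Semibricks and rigid weights}\label{sec:3}
\subsection{Semistable torsion classes}
A \emph{weight} is an element of $K_0(\proj\Lambda) \otimes \R$. Elements of $K_0(\proj\Lambda)$ are called \emph{lattice points}, and elements of $K_0(\proj\Lambda) \otimes \Q$ are called \emph{rational}. A weight is regarded as an additive function on modules by $[P](M) = \dim_k \Hom_\Lambda(P,M)$. We write $\eta \leq \theta$ if $\eta(M) \leq \theta(M)$ for all modules $M$, or equivalently for all simple ones. We put $\rho := [\Lambda]$, so that $\rho(M) = \dim_k M$.

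Each weight $\theta$ defines two torsion pairs $(\TT_\theta,\oF_\theta)$ and $(\oT_\theta,\FF_\theta)$ \cite[Section 3.1]{BKT}:
\begin{align*}
  \TT_\theta &= \{ M \mid \theta(Q) > 0 \text{ for all non-zero quotients $Q$ of $M$} \}, \\
  \oT_\theta &= \{ M \mid \theta(Q) \geq 0 \text{ for all quotients $Q$ of $M$} \}, \\
  \FF_\theta &= \{ M \mid \theta(N) < 0 \text{ for all non-zero submodules $N$ of $M$} \}, \\
  \oF_\theta &= \{ M \mid \theta(N) \leq 0 \text{ for all submodules $N$ of $M$} \}.
\end{align*}
For a fixed module $M$, each of these conditions consists of finitely many linear inequalities in $\theta$. Hence the conditions $M \in \TT_\theta$ and $M \in \FF_\theta$ are open and convex in $\theta$, and the other two are closed and convex. Moreover $\eta \leq \theta$ implies $\TT_\eta \subset \TT_\theta$ and $\FF_\eta \supset \FF_\theta$, and we have
\begin{equation}\label{eq:limit}
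  \oT_\theta = \bigcap_{\delta > 0} \TT_{\theta + \delta\rho}.
\end{equation}

A \emph{two-term complex} is a complex $U$ of projective modules concentrated in degrees $-1$ and $0$. It has a class $[U] = [U^0] - [U^{-1}]$, and it is \emph{presilting} if $\Hom(U,U[1]) = 0$. In this case, $C^\circ(U)$ denotes the set of linear combinations, with positive coefficients, of the classes of the indecomposable summands of $U$. A weight is \emph{rigid} if it belongs to some $C^\circ(U)$, where $U = 0$ is allowed. So the rigid weights form the support of the $g$-fan. The classes of the distinct indecomposable summands of $U$ extend to a basis of $K_0(\proj\Lambda)$ \cite{AIR}. Therefore a lattice point is rigid if and only if it is the class of a two-term presilting complex.

The following statements are known over an arbitrary field.
\begin{proposition}\label{prop:known}
  Let $U$ be a two-term presilting complex and $\eta \in C^\circ(U)$.
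  \begin{enumerate}
    \item We have $\oT_\eta = \{ M \mid \Hom(U,M[1]) = 0\}$ and $\oF_\eta = \{ M \mid \Hom(U,M) = 0 \}$.
    \item Every functorially finite torsion class is equal to $\TT_\theta$ for some weight $\theta \neq 0$.
    \item The following are equivalent for a weight $\theta$: it is rigid; $\TT_\theta = \TTT(M)$ for some module $M$; $\TT_\theta$ is functorially finite; $\FF_\theta$ is functorially finite.
    \item $\WW := \oT_\eta \cap \oF_\eta$ is a wide subcategory equivalent to $\mod\Gamma$ for a finite-dimensional algebra $\Gamma$, which has fewer simple modules than $\Lambda$ if $U \neq 0$. The map $\TT \mapsto \TT \cap \WW$ is a bijection from the interval $[\TT_\eta,\oT_\eta]$ of $\tors\Lambda$ to the set of torsion classes in $\WW$, and it restricts to a bijection between the functorially finite ones.
  \end{enumerate}
\end{proposition}
Here (1) and (2) follow from \cite[Theorems 2.7, 3.2]{AIR} and \cite[Proposition 3.3]{Y}; see also \cite{BST} and \cite[Section 2]{As2}. Part (3) is \cite[Theorem 3.1]{As2}. Part (4) is Jasso's $\tau$-tilting reduction \cite{J}; see \cite[Theorem 4.12]{DIRRT} and \cite[Section 4]{As1}.

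\subsection{Lattice points}
We first remove the assumption on the field from a theorem of Asai-Iyama.
\begin{lemma}\label{lem:king}
  Let $\theta$ be a lattice point and $N \in \oF_\theta$. Then there are an integer $m \geq 1$ and a map $f \colon P_1 \to P_0$ in $\proj\Lambda$ such that $[P_0] - [P_1] = m\theta$ and $\Hom_\Lambda(\coker f,N) = 0$.
\end{lemma}
\begin{proof}
  If $k$ is algebraically closed, this is \cite[Theorem 4.3]{AI} in its form for torsion-free classes; see also \cite[Theorem 3.6]{F}.

  In general, let $\Omega$ be an algebraic closure of $k$. For an intermediate field $K$, we write $(-)_K$ for $- \otimes_k K$. Choose projective modules with $\theta = [P] - [P']$, and put $\theta_K := [P_K] - [P'_K]$. If $K/k$ is finite and $X$ is a $\Lambda_K$-module, then $\theta(X) = [K:k]\,\theta_K(X)$, where on the left $X$ is viewed as a $\Lambda$-module.

  Every submodule of $N_\Omega$ has the form $X \otimes_K \Omega$ for a finite extension $K/k$ and a $\Lambda_K$-submodule $X$ of $N_K$. As a $\Lambda$-module, $N_K$ is a direct sum of copies of $N$, so $\theta(X) \leq 0$. Hence $\theta_\Omega(X \otimes_K \Omega) = \theta_K(X) \leq 0$, which shows $N_\Omega \in \oF_{\theta_\Omega}$. We obtain a map $g \colon Q_1 \to Q_0$ in $\proj\Lambda_\Omega$ with $[Q_0] - [Q_1] = \ell\theta_\Omega$ for some $\ell \geq 1$ and $\Hom_{\Lambda_\Omega}(\coker g,N_\Omega) = 0$.

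  Choose a projective module $R$ with $Q_1 \oplus R \iso \Lambda_\Omega^r$. Since $Q_0 \oplus (P'_\Omega)^\ell \iso Q_1 \oplus P_\Omega^\ell$, adding the identity of $R \oplus (P'_\Omega)^\ell$ turns $g$ into a map
  \[
    (\Lambda^r \oplus P'^{\,\ell})_\Omega \longrightarrow (\Lambda^r \oplus P^\ell)_\Omega
  \]
  with the same cokernel. It is obtained by scalar extension from a map $f \colon (\Lambda^r \oplus P'^{\,\ell})_K \to (\Lambda^r \oplus P^\ell)_K$ for some finite extension $K/k$, and $C := \coker f$ satisfies $\Hom_{\Lambda_K}(C,N_K) = 0$. Now regard $f$ as a map in $\proj\Lambda$. Its class is $\ell[K:k]\theta$. Since $DK \iso K$ as a $K$-module, we have
  \[
    \Hom_\Lambda(C,N) \iso \Hom_{\Lambda_K}(C,\Hom_k(K,N)) \iso \Hom_{\Lambda_K}(C,N_K) = 0. \qedhere
  \]
\end{proof}

For an algebraically closed field, the next result is \cite[Theorem 5.4]{As2}. We follow Asai's proof, expressed in terms of monobricks.
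\begin{proposition}\label{prop:lattice}
  If $\Lambda$ has no infinite semibrick, then every lattice point is rigid.
\end{proposition}
\begin{proof}
  Let $\theta$ be a lattice point and put $\MM := \simp\oF_\theta$. Consider a proper injection $S \hookrightarrow S'$ between elements of $\MM$. Since $S'$ is simple in $\oF_\theta$, the module $S'/S$ has no non-zero quotient in $\oF_\theta$, so it belongs to $\TT_\theta$. Therefore $\theta(S) < \theta(S') \leq 0$. These values are integers, so every element of $\MM$ lies below a maximal one.

  The maximal elements form a semibrick, which is finite by assumption. Let $N$ be their direct sum. Every element of $\MM$ is a submodule of $N$, hence $\oF_\theta = \Filt\MM = \FFF(N)$ by Proposition \ref{prop:eno}.

  Take $f \colon P_1 \to P_0$ as in Lemma \ref{lem:king} and put $C := \coker f$. Then $\oF_\theta = \FFF(N) \subset C^\perp$. Conversely, let $X$ be a submodule of a module in $C^\perp$. Then $\Hom_\Lambda(P_0,X) \to \Hom_\Lambda(P_1,X)$ is injective, so $\theta(X) \leq 0$. Thus $\oF_\theta = C^\perp$ and $\TT_\theta = \TTT(C)$, and $\theta$ is rigid by Proposition \ref{prop:known} (3).
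\end{proof}

\subsection{Rational segments}
For two-term complexes $U$ and $V$, we put $e(U,V) := \dim_k \Hom(U,V[1])$. This is the $E$-invariant of Derksen-Fei \cite{DF}. The following lemma replaces the usual semicontinuity argument.
\begin{lemma}\label{lem:generic}
  Let $U$, $W$ and $X$ be two-term complexes such that $U$ is presilting and $[U] = [W]$. Then $e(U,X) \leq e(W,X)$ and $e(X,U) \leq e(X,W)$.
\end{lemma}
\begin{proof}
  Put $\theta := [W]$. The functor $\Hom(W,(-)[1])$ is right exact on $\mod\Lambda$, and for every module $N$ we have
  \begin{equation}\label{eq:euler}
    \theta(N) = \dim_k\Hom(W,N) - \dim_k\Hom(W,N[1]).
  \end{equation}
  The same statements hold for $U$. Take an exact sequence $0 \to N' \to N \to N'' \to 0$ with $N' \in \oT_\theta$ and $N'' \in \FF_\theta$. By Proposition \ref{prop:known} (1), we have $\Hom(U,N'[1]) = 0 = \Hom(U,N'')$. Therefore
  \[
    \dim_k\Hom(U,N[1]) = -\theta(N'') \leq \dim_k\Hom(W,N''[1]) \leq \dim_k\Hom(W,N[1]).
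  \]
  By \eqref{eq:euler}, we also have $\dim_k\Hom(U,N) \leq \dim_k\Hom(W,N)$. Now the assertions follow from the isomorphisms
  \[
    \Hom(W,X[1]) \iso \Hom(W,H^0(X)[1]), \qquad \Hom(X,W[1]) \iso D\Hom(W,H^{-1}(\nu X))
  \]
  and their counterparts for $U$, where $\nu$ is the Nakayama functor.
\end{proof}

Next we subdivide a two-dimensional cone at the sum of its generators, an operation familiar from $g$-fans of rank two \cite{AHIKM}.
\begin{lemma}\label{lem:segment}
  Suppose that every lattice point is rigid. Then every point of a segment with rational end points is rigid.
\end{lemma}
\begin{proof}
  It suffices to show that all elements of $\R_{\geq 0}[U] + \R_{\geq 0}[V]$ are rigid for two-term presilting complexes $U$ and $V$. We use induction on $d(U,V) := e(U,V) + e(V,U)$. If $d(U,V) = 0$, then $U \oplus V$ is presilting and the claim is clear.

  Otherwise we may assume that there is a non-zero map $\xi \colon U \to V[1]$. Complete it to a triangle $V \to W \to U \xrightarrow{\xi} V[1]$ with $W$ two-term. Since $U$ and $V$ are presilting, we have exact sequences
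  \begin{gather*}
    \Hom(U,U) \to \Hom(U,V[1]) \to \Hom(U,W[1]) \to 0, \\
    \Hom(V,V) \to \Hom(U,V[1]) \to \Hom(W,V[1]) \to 0,
  \end{gather*}
  in each of which the first map sends the identity to $\pm\xi$. For the same reason, both $\Hom(W,U[1])$ and $\Hom(V,W[1])$ embed into $\Hom(V,U[1])$. Hence $d(U,W)$ and $d(W,V)$ are smaller than $d(U,V)$.

  By assumption, there is a two-term presilting complex $Z$ with $[Z] = [U] + [V] = [W]$. By Lemma \ref{lem:generic}, the numbers $d(U,Z)$ and $d(Z,V)$ are smaller than $d(U,V)$ as well. Our cone is the union of $\R_{\geq 0}[U] + \R_{\geq 0}[Z]$ and $\R_{\geq 0}[Z] + \R_{\geq 0}[V]$, so the induction hypothesis applies.
\end{proof}

\section{Minimal non functorially finite torsion classes}\label{sec:4}
\subsection{Critical torsion classes}
\begin{definition}
  A torsion class is \emph{critical} if it is not functorially finite, but every torsion class properly contained in it is functorially finite.
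\end{definition}
A brick-infinite algebra has a critical torsion class (cf.\ \cite{Se}). Indeed, some torsion class is not functorially finite by Proposition \ref{prop:dij}, and Lemma \ref{lem:chain} allows us to apply Zorn's lemma.

In the proof of Theorem \ref{thm:C}, $\tau$-tilting reduction will allow us to assume the following condition.
\begin{itemize}
  \item[(R)] The interval $[\TT_\eta,\oT_\eta]$ of $\tors\Lambda$ is finite for every rigid weight $\eta \neq 0$.
\end{itemize}
\begin{proposition}\label{prop:critical}
  Suppose that {\upshape (R)} holds.
  \begin{enumerate}
    \item If $\eta \neq 0$ is rigid, then every torsion class in $[\TT_\eta,\oT_\eta]$ is functorially finite.
    \item Every critical torsion class is equal to $\TT_\theta$ for a weight $\theta$ which is not rigid.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1)
  The class $\TT_\eta$ is functorially finite. If some $\TT$ in the interval were not, then repeated use of Proposition \ref{prop:dij} (2) would give an infinite chain between $\TT_\eta$ and $\TT$, contrary to (R).

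  (2)
  Let $\TT$ be critical. Proposition \ref{prop:dij} (2) gives a chain $0 = \UU_0 \subsetneq \UU_1 \subsetneq \cdots$ of functorially finite torsion classes inside $\TT$. Its union is a torsion class which is not functorially finite by Lemma \ref{lem:chain}, so it is equal to $\TT$.

  Write $\UU_i = \TT_{\theta_i}$, where $\theta_i$ has length one for a fixed norm. After passing to a subsequence, the $\theta_i$ converge to a weight $\theta \neq 0$. A module in $\TT_\theta$ belongs to $\TT_{\theta_i}$ for all large $i$, and a module which belongs to $\TT_{\theta_i}$ for all large $i$ lies in $\oT_\theta$. Hence $\TT_\theta \subset \TT \subset \oT_\theta$. By (1), the weight $\theta$ is not rigid. Then $\TT_\theta$ is not functorially finite by Proposition \ref{prop:known} (3), so $\TT = \TT_\theta$.
\end{proof}

We are going to perturb $\theta$, and it is important to do so only in directions which respect its rational relations.
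\begin{definition}
  For a weight $\theta$, let $L(\theta)$ be the smallest linear subspace of $K_0(\proj\Lambda) \otimes \R$ which contains $\theta$ and is spanned by rational weights.
\end{definition}
The rational weights are dense in $L(\theta)$.
\begin{lemma}\label{lem:span}
  For $\eta \in L(\theta)$, we have $\TT_\eta \cap \oT_\theta \subset \TT_\theta$.
\end{lemma}
\begin{proof}
  Let $Q$ be a non-zero quotient of a module in $\TT_\eta \cap \oT_\theta$, so that $\eta(Q) > 0$ and $\theta(Q) \geq 0$. The weights vanishing on $Q$ form a subspace spanned by rational weights. This subspace does not contain $\eta$, so it does not contain $\theta$. Thus $\theta(Q) > 0$.
\end{proof}

The following is the step where the minimality of a critical class is used.
\begin{proposition}\label{prop:escape}
  Suppose that $\TT_\theta$ is critical, and that $\eta \in L(\theta)$ satisfies $\TT_\theta \not\subset \TT_\eta$. Then there is $\delta > 0$ such that $\TT_\eta \cap \TT_{\theta + \delta\rho} \subset \TT_\theta$.
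\end{proposition}
\begin{proof}
  By \eqref{eq:limit} and Lemma \ref{lem:span}, we have
  \[
    \bigcap_{\delta > 0} (\TT_\eta \cap \TT_{\theta + \delta\rho}) = \TT_\eta \cap \oT_\theta = \TT_\eta \cap \TT_\theta.
  \]
  The right hand side is properly contained in $\TT_\theta$, hence it is functorially finite. By Lemma \ref{lem:chain}, it is equal to one of the classes on the left.
\end{proof}

\subsection{Incomparable perturbations}
Now we show that a non-rigid weight can be moved in a direction which neither enlarges nor shrinks its torsion class.
\begin{proposition}\label{prop:incomp}
  Suppose that {\upshape (R)} holds and that every lattice point is rigid. Let $\theta$ be a weight which is not rigid. Then every neighborhood of $\theta$ in $L(\theta)$ contains a rational weight $\eta$ with
  \[
    \TT_\theta \not\subset \oT_\eta \quad \text{and} \quad \FF_\theta \not\subset \oF_\eta.
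  \]
\end{proposition}
\begin{proof}
  We have $\theta \neq 0$. Let $V$ be a convex open neighborhood of $\theta$ in $L(\theta)$ with $0 \notin V$. Consider the closed subsets
  \[
    A := \{ \eta \in V \mid \TT_\theta \subset \oT_\eta \}, \qquad B := \{ \eta \in V \mid \FF_\theta \subset \oF_\eta \}
  \]
  of $V$. It suffices to prove $V \neq A \cup B$, since a non-empty open subset of $V$ contains a rational weight.

  {\bf (Claim)}: \emph{We have $V \neq A$ and $V \neq B$.}

  \noindent\emph{Proof of (Claim).}
  Suppose $V = A$, and let $0 \neq M \in \TT_\theta$. The linear function $\eta \mapsto \eta(M)$ is non-negative on the open set $V$ and positive at $\theta$, so it is positive on all of $V$. Since $\TT_\theta$ is closed under quotients, it follows that $\TT_\theta \subset \TT_\eta$ for every $\eta \in V$.

  Write $\theta$ as a convex combination of rational weights $\eta_1,\dots,\eta_r \in V$. They are rigid, so $\TT_{\eta_j} = \Fac M_j$ for some modules $M_j$. For a sufficiently small $\varepsilon > 0$, we have $M_j \in \TT_{\eta_j - \varepsilon\rho}$ for all $j$, and hence
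  \[
    \TT_\theta \subset \TT_{\eta_j} \subset \TT_{\eta_j - \varepsilon\rho} \quad \text{for all $j$}.
  \]
  By convexity, we obtain $\TT_\theta \subset \TT_{\theta - \varepsilon\rho}$. Choose a rational weight $\zeta$ with $\theta - \varepsilon\rho \leq \zeta \leq \theta$. Then $\TT_\theta = \TT_\zeta$, and this class is functorially finite since $\zeta$ is rigid. This contradicts Proposition \ref{prop:known} (3).

  The proof of $V \neq B$ is dual: one uses $\FF_{\eta_j} = \Sub N_j$, replaces $-\varepsilon\rho$ by $+\varepsilon\rho$, and finds that $\FF_\theta$ is functorially finite. $\hfill\blacksquare$

  Now suppose $V = A \cup B$. By (Claim), we can choose rational weights $\alpha \in V \setminus A$ and $\beta \in V \setminus B$. The segment from $\alpha$ to $\beta$ is connected and is covered by the closed sets $A$ and $B$, both of which it meets. So it contains a point $\eta \in A \cap B$. This point is non-zero, and it is rigid by Lemma \ref{lem:segment}.

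  From $\eta \in B$ we get $\TT_\eta \subset \oT_\theta$ by taking left orthogonals, and then $\TT_\eta \subset \TT_\theta$ by Lemma \ref{lem:span}. From $\eta \in A$ we get $\TT_\theta \subset \oT_\eta$. Thus $\TT_\theta$ is functorially finite by Proposition \ref{prop:critical} (1), which is a contradiction.
\end{proof}

We can now prove the main result of this section.
\begin{theorem}\label{thm:alt}
  Let $\Lambda$ be a brick-infinite algebra with no infinite semibrick. Then there are a monobrick $\{S_1,S_2,\dots\}$ and functorially finite torsion classes $\TT_1,\TT_2,\dots$ such that $S_j \in \TT_i$ if and only if $i = j$.
\end{theorem}
\begin{proof}
  We use induction on the number of simple modules. If there are none, then $\Lambda = 0$ is brick-finite and there is nothing to prove.

  {\bf (Case 1)}: (R) fails for some rigid weight $\eta \neq 0$.
  Take $\WW \simeq \mod\Gamma$ as in Proposition \ref{prop:known} (4). Then $\Gamma$ has fewer simple modules than $\Lambda$, has infinitely many torsion classes, and has no infinite semibrick. By Proposition \ref{prop:dij} (1) and the induction hypothesis, there are a monobrick $\{S_i\}$ in $\WW$ and functorially finite torsion classes $\TT_i'$ in $\WW$ with the required property. Since $\WW$ is a full exact abelian subcategory, $\{S_i\}$ is a monobrick in $\mod\Lambda$. It remains to take functorially finite torsion classes $\TT_i$ with $\TT_i \cap \WW = \TT_i'$.

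  {\bf (Case 2)}: (R) holds.
  Every lattice point is rigid by Proposition \ref{prop:lattice}. By Proposition \ref{prop:critical}, there is a non-rigid weight $\theta$ such that $\TT_\theta$ is critical. We construct rational weights $\eta_i \in L(\theta)$, modules $S_i$ and real numbers $\delta_i > 0$ with the following properties:
  \begin{enumerate}[label=(\alph*)]
    \item $S_i \in \TT_{\eta_i}$ and $S_i \in \simp\FF_\theta$.
    \item $\TT_{\eta_i} \cap \TT_{\theta + \delta_i\rho} \subset \TT_\theta$.
    \item $S_j \in \FF_{\eta_i}$ and $\eta_i \leq \theta + \delta_j\rho$ for all $j < i$.
  \end{enumerate}
  Suppose that they have been chosen for all indices smaller than $i$. Since $S_j \in \FF_\theta$ and $\delta_j > 0$ for $j < i$, condition (c) holds for every $\eta_i$ in some neighborhood of $\theta$. In this neighborhood, Proposition \ref{prop:incomp} provides a rational weight $\eta_i \in L(\theta)$ with $\TT_\theta \not\subset \oT_{\eta_i}$ and $\FF_\theta \not\subset \oF_{\eta_i}$.
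  The first property and Proposition \ref{prop:escape} give $\delta_i$ satisfying (b). By the second, some module in $\FF_\theta$ has a non-zero submodule in $\TT_{\eta_i}$. Hence $\TT_{\eta_i} \cap \FF_\theta \neq 0$, and Lemma \ref{lem:simple} gives $S_i$ satisfying (a).

  The set $\{S_i\}$ is contained in $\simp\FF_\theta$, so it is a monobrick. The torsion class $\TT_i := \TT_{\eta_i}$ is functorially finite because $\eta_i$ is rigid, and it contains $S_i$. Let $j < i$. Then $S_j \notin \TT_i$, since $S_j$ is a non-zero module in $\FF_{\eta_i}$. On the other hand, (a) and (c) give $S_i \in \TT_{\theta + \delta_j\rho}$. If $S_i$ belonged to $\TT_j$, then it would belong to $\TT_\theta$ by (b), which is impossible for a non-zero module in $\FF_\theta$. Thus $S_i \notin \TT_j$.
\end{proof}

\section{Applications}\label{sec:5}
\subsection{Infinite antichains}
By Lemma \ref{lem:order} (1), Theorem \ref{thm:A} can be stated as follows.
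\begin{theorem}\label{thm:main}
  Every brick-infinite algebra has an infinite monobrick which is an antichain for $\lt$.
\end{theorem}
\begin{proof}
  An infinite semibrick has this property. If there is none, take $S_i$ and $\TT_i$ as in Theorem \ref{thm:alt}. For $i \neq j$, we have $\TTT(S_i) \subset \TT_i$ and $S_j \notin \TT_i$. Hence the $S_i$ are pairwise non-isomorphic and pairwise incomparable for $\lt$.
\end{proof}

\begin{corollary}\label{cor:width}
  The following are equivalent for a finite-dimensional algebra $\Lambda$.
  \begin{enumerate}
    \item $\Lambda$ is brick-finite.
    \item The lattice $\tors\Lambda$ has no infinite antichain.
    \item The poset $(\brick\Lambda,\lt)$ has no infinite antichain.
    \item The poset $(\brick\Lambda,\lf)$ has no infinite antichain.
    \item Every monobrick which is an antichain for $\lt$ is finite.
  \end{enumerate}
\end{corollary}
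\begin{proof}
  (1) $\Rightarrow$ (2):
  This follows from Proposition \ref{prop:dij} (1).

  (2) $\Rightarrow$ (3):
  The map $S \mapsto \TTT(S)$ is an embedding of posets.

  (3) $\Rightarrow$ (5):
  Clear.

  (5) $\Rightarrow$ (1):
  This is Theorem \ref{thm:main}.

  (1) $\Leftrightarrow$ (4):
  The duality $D$ identifies $(\brick\Lambda,\lf)$ with $(\brick\Lambda^{\mathrm{op}},\lt)$, so we can apply the equivalence of (1) and (3) to $\Lambda^{\mathrm{op}}$.
\end{proof}

\begin{remark}
  Theorem \ref{thm:main} also holds for an Artin algebra $\Lambda$. Indeed, the radical $\mathfrak{r}$ of the center acts on a brick by nilpotent endomorphisms, so it annihilates all bricks. The ring $\Lambda/\mathfrak{r}\Lambda$ is a finite product of finite-dimensional algebras over fields. Finally, conditions (MB) and (Q) do not depend on whether we work over $\Lambda$ or over a quotient of it.
\end{remark}

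\subsection{Consequences for the semibrick conjecture}
Support $\tau$-tilting modules are in bijection with functorially finite torsion classes \cite[Theorem 2.7]{AIR}, and they are ordered by inclusion of these classes.
\begin{corollary}\label{cor:stau}
  Suppose that the poset of support $\tau$-tilting $\Lambda$-modules has no infinite antichain. Then Conjecture \ref{conj} holds for $\Lambda$.
\end{corollary}
\begin{proof}
  Otherwise the classes $\TT_i$ in Theorem \ref{thm:alt} would form an infinite antichain.
\end{proof}
The next statement isolates what separates Theorem \ref{thm:main} from the conjecture.
\begin{corollary}\label{cor:gap}
  Suppose that $\Lambda$ is a counterexample to Conjecture \ref{conj}. Then there is a monobrick consisting of a chain $S_1 \subsetneq S_2 \subsetneq \cdots$ such that $S_j \notin \TTT(S_i)$ for all $i \neq j$.
\end{corollary}
\begin{proof}
  Consider the submodule order on the monobrick in Theorem \ref{thm:main}. An antichain for this order is a semibrick, so it is finite. By Ramsey's theorem, there is an infinite chain, and we enumerate its members by increasing length.
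\end{proof}
We do not know how to exclude such a chain over an algebra with no infinite semibrick.

\section{Examples}\label{sec:6}
We begin with the Kronecker algebra, whose monobricks are listed in \cite[Section 7]{E}.
\begin{example}\label{ex:kro}
  Let $k$ be algebraically closed and $\Lambda = k[1 \leftleftarrows 2]$. The bricks are the indecomposable preprojective modules $P_1,P_2,\dots$, the simple regular modules $R_\lambda$ for $\lambda \in \mathbb{P}^1(k)$, and the indecomposable preinjective modules $I_1,I_2,\dots$, where the $P_i$ and the $I_i$ are numbered by increasing dimension. With respect to $\lt$, the simple projective module $P_1$ is incomparable with all other bricks, the $R_\lambda$ are pairwise incomparable, and
  \[
    I_1 \lt I_2 \lt \cdots \lt R_\lambda \lt \cdots \lt P_3 \lt P_2.
  \]
  So the infinite monobrick $\{P_1,P_2,\dots\}$ contains no antichain for $\lt$ with three elements. The infinite antichains are the infinite subsets of $\{P_1\} \cup \{R_\lambda\}_\lambda$. All of them are monobricks, and those containing $P_1$ are not semibricks.

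  The support $\tau$-tilting modules of $\Lambda$ contain no infinite antichain. Therefore Theorem \ref{thm:alt} fails without the assumption on semibricks, and we cannot restrict to functorially finite classes in Corollary \ref{cor:width} (2).
\end{example}

Finally, a classical example shows that our results do not extend to artinian rings.
\begin{example}\label{ex:coz}
  Let $F$ be a differentially closed field of characteristic zero, $F[\partial]$ its ring of differential operators, and $M = F \oplus F\partial$ the $F$-bimodule of operators of order at most one. The triangular matrix ring
  \[
    R = \begin{pmatrix} F & M \\ 0 & F \end{pmatrix}
  \]
  is hereditary and artinian. By Ringel \cite{R}, its indecomposable modules are preprojective, regular or preinjective, as for the Kronecker algebra. The category of regular modules is the product of the category of $F[\partial]$-modules of finite length and a uniserial category with one simple object. By Cozzens \cite{C}, the ring $F[\partial]$ has only one simple module, and this module is injective.

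  Thus there are exactly two regular bricks, and the poset $(\brick R,\lt)$ looks as in Example \ref{ex:kro} with $\mathbb{P}^1(k)$ replaced by two points. It is infinite and has no infinite antichain.
\end{example}

\end{document}
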